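\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Limiting exponents for linear orders with short common subsequences and for edge-ordered complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2024, B.~Janzer, O.~Janzer, Methuku and Tardos showed that $n$ non-repeating sequences over $n$ symbols have total length $O(n^{3/2})$, provided that no two of them have a common subsequence of length three. They asked whether three can be replaced by an arbitrary constant $k$. We show that it cannot: for every $\eps>0$ there is a constant $k$ for which the total length can be $n^{5/3-\eps}$. The exponent $5/3$ is best possible.

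More generally, we prove the following for every $s\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If no $s$ of the sequences have a common subsequence of length $k$, then their total length is $O(n^{2-1/(2s-1)})$, and it can be $n^{2-1/(2s-1)-\eps}$ once $k$ is large in terms of $s$ and $\eps$. We obtain equally precise bounds whenever the number of sequences is at most polynomial in the number of symbols.
\item The Tur\'an exponent of the lexicographically edge-ordered $K_{s,t}$ tends to $2-1/(2s-1)$ as $t\to\infty$. This replaces the exponent $2-1/s$ of the K\H{o}v\'ari--S\'os--Tur\'an theorem.
\end{enumerate}

The construction is explicit. It extends the evaluation of polynomials to a very large set of generalized points, in such a way that the sign rules for real roots survive up to a bounded number of linear conditions.
\end{abstract}

\section{Introduction}

Many bounds in Discrete Geometry and Extremal Graph Theory rest on the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. In its simplest form, it says that $n$ subsets of an $n$-element set with bounded pairwise intersections have total size $O(n^{3/2})$. In geometric situations the sets often come with a natural order, such as the order of the edges around a vertex of a graph drawn in the plane. Two sets may then have a large intersection, and the geometry only restricts the way in which this intersection is ordered. It is therefore important to know how much of the K\H{o}v\'ari--S\'os--Tur\'an theorem survives under restrictions of this weaker kind.

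Pinchasi and Radoi\v{c}i\'c~\cite{PR} considered $n$ cyclically ordered subsets of a set of $n$ symbols that are pairwise \emph{intersection-reverse}, meaning that any two of them induce opposite cyclic orders on their intersection. Their work gave the exponent $8/5$, and Marcus and Tardos~\cite{MT} reduced the bound on the total size to $O(n^{3/2}\log n)$. The logarithm was removed by B.~Janzer, O.~Janzer, Methuku and Tardos~\cite{JJMT}, whose theorem is most naturally stated for linear orders.

\begin{definition}
By a \emph{linear order over $n$ symbols} we mean a non-repeating sequence $A$ of elements of a fixed $n$-element set. It need not use all the symbols, and its length is denoted by $|A|$. A \emph{common subsequence} of several linear orders is a list of symbols which occur in each of them in the listed order, not necessarily consecutively.
\end{definition}

\begin{theorem}[Janzer--Janzer--Methuku--Tardos~\cite{JJMT}]\label{thm:JJMT}
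Let $A^1,\dots,A^n$ be linear orders over $n$ symbols, no two of which have a common subsequence of length three. Then $\sum_i|A^i|=O(n^{3/2})$.
\end{theorem}

This theorem gives the bound $O(n^{3/2})$ for the number of edges in a topological graph with no self-crossing four-cycle, for the number of cuts needed to turn pseudo-circles into pseudo-segments, and for the Tur\'an number of an edge-ordered four-cycle. In the unordered problem, the constant bounding the intersections has no effect on the exponent. The paper~\cite{JJMT} closes by asking whether the same is true here.

\begin{question}[Janzer--Janzer--Methuku--Tardos~\cite{JJMT}]\label{qn:main}
Fix a positive integer $k$. If $A^1,\dots,A^n$ are linear orders over $n$ symbols, no two of which have a common subsequence of length $k$, must we have $\sum_i|A^i|=O_k(n^{3/2})$?
\end{question}

There is a simple upper bound of $O_k(n^{5/3})$. Indeed, Beame and Huynh-Ngoc~\cite{BH} showed that among any three permutations of $m$ symbols, two have a common subsequence of length at least $m^{1/3}$. So any three of the orders share fewer than $k^3$ symbols, and the K\H{o}v\'ari--S\'os--Tur\'an theorem applies to triples. To our knowledge, no lower bound of larger order than $n^{3/2}$ was known for any fixed $k$.

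We answer Question~\ref{qn:main} in the negative, and show that the simple upper bound gives the correct exponent in the limit.

\begin{theorem}\label{thm:pairs}
For every $\eps>0$ there is an integer $k$ with the following property. For all sufficiently large $n$, there are linear orders $A^1,\dots,A^n$ over $n$ symbols, no two of which have a common subsequence of length $k$, such that
\[
\sum_{i=1}^n|A^i|\ge n^{5/3-\eps}.
\]
\end{theorem}

The same follows for cyclic orders: if we close up two linear orders into cycles and find $2k$ symbols in the same cyclic order in both, then $k$ of these symbols form a common subsequence of the original orders.

Theorem~\ref{thm:pairs} is a special case of a more general result, which we state in Section~\ref{subsec:general}. In Section~\ref{subsec:edge} we apply it to edge-ordered graphs.

\subsection{Common subsequences of several orders}\label{subsec:general}

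The ordered counterpart of the general Zarankiewicz problem asks for the largest total length of $N$ linear orders over $n$ symbols, no $s$ of which have a common subsequence of length $k$. The argument above extends to this setting, with $2s-1$ in the role of three.

\begin{proposition}\label{prop:upper}
Let $s\ge2$, and let $A^1,\dots,A^N$ be linear orders over $n$ symbols, no $s$ of which have a common subsequence of length $k$. Then
\[
\sum_{i=1}^N|A^i|=O_{s,k}\bigl(Nn^{1-1/(2s-1)}+n\bigr).
\]
\end{proposition}

Our main result is a construction that nearly attains this bound.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $R\ge1$ be integers and let $0<\eps<1$. There is an integer $k\le\exp(O_{s,R}(\eps^{-9}))$ with the following property. For all sufficiently large $n$, there are $n^R$ linear orders over $n$ symbols, each of length at least
\[
n^{1-1/(2s-1)-\eps},
\]
no $s$ of which have a common subsequence of length $k$.
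\end{theorem}

Taking $s=2$ and $R=1$ gives Theorem~\ref{thm:pairs}. We may also keep only $N$ of the orders, and total length $n$ can always be reached with a single non-empty order. Hence, for $k$ large in terms of $s$, $R$ and $\eps$, Proposition~\ref{prop:upper} is tight up to a factor $O(n^{\eps})$ in the whole range $1\le N\le n^R$.

The closest earlier constructions are those of Beame, Blais and Huynh-Ngoc~\cite{BBH} and of Bukh and Zhou~\cite{BZ}. The latter, which refines the former, gives $n^{1/3}$ permutations of $n$ symbols whose pairwise common subsequences have length $O(n^{1/3})$. Both amount to sorting quadratic polynomials by their value and their derivative at a point, and we start from the same idea. The main difficulty is to obtain far more orders than there are points at which to evaluate.

\subsection{Edge-ordered complete bipartite graphs}\label{subsec:edge}

An \emph{edge-ordered graph} is a simple graph whose edges are linearly ordered. Following Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer~\cite{GMNPTV}, we consider the largest number $\ex_<(n,H)$ of edges in an $n$-vertex edge-ordered graph that has no subgraph isomorphic to $H$ by an order-preserving isomorphism.

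Let $K^{\can}_{s,t}$ be the complete bipartite graph with parts $\{u_1,\dots,u_s\}$ and $\{v_1,\dots,v_t\}$, where the edges $u_iv_j$ are ordered first by $i$ and then by $j$. These graphs are central to the theory. By~\cite[Corollary~2.6]{GMNPTV} and the Erd\H{o}s--Stone--Simonovits-type theorem in the same paper, a non-empty $H$ satisfies $\ex_<(n,H)=o(n^2)$ exactly when it is contained in one of them. Such an $H$ is said to have \emph{order chromatic number two}.

The graph $K^{\can}_{2,2}$ is the four-cycle denoted by $C_4^{1243}$ in~\cite{GMNPTV,JJMT}. Its extremal number was bounded by $O(n^{3/2}\log n)$ in~\cite{GMNPTV} and shown to be $\Theta(n^{3/2})$ in~\cite{JJMT}, so in this case the order makes no difference. For vertex orders there is a general result in the same direction. Confirming a conjecture of Methuku and Tomon~\cite{MTo}, B.~Janzer, O.~Janzer, Magnan and Methuku~\cite{JJMM} proved that a zero-one matrix with at most $s$ ones in each row has extremal number at most $n^{2-1/s+o(1)}$. We show that edge orders behave differently.

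\begin{theorem}\label{thm:edge}
Let $s\ge2$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item For every $t$, we have $\ex_<(n,K^{\can}_{s,t})=O_{s,t}\bigl(n^{2-1/(2s-1)}\bigr)$.
\item For every $\eps>0$ there is $t_0$ such that $\ex_<(n,K^{\can}_{s,t})\ge n^{2-1/(2s-1)-\eps}$ for all $t\ge t_0$ and all sufficiently large~$n$.
\end{enumerate}
\end{theorem}

Thus, as $t\to\infty$, the edge-ordered $K^{\can}_{s,t}$ has the same limiting exponent as the unordered $K_{2s-1,t}$ (see~\cite{KRS} for the latter).

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:orders} begins with an informal account of the construction, followed by the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:edge}, and Section~\ref{sec:remarks} lists what remains open.

\section{Linear orders with short common subsequences}\label{sec:orders}

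\subsection{Proof outline}

The number $2s-1$ enters through the following fact. If a real polynomial crosses zero upwards at $s$ distinct points, then it has a further root between any two consecutive ones, so its degree is at least $2s-1$. Take polynomials of degree at most $2s-2$ as symbols. For each point $u$, list the polynomials that vanish at $u$, sorted by their values just to the right of $u$. Applying the fact to the difference of two symbols, we see that no two symbols are in the same order in $s$ lists. Vanishing at $u$ is one condition on $2s-1$ coefficients, which suggests that a finite version of this construction should have lists of length about $n^{1-1/(2s-1)}$.

However, a family with this property cannot have many long members. For $s=2$, each ordered pair of symbols is used at most once, so there are only $O(n^{2/3})$ lists of length $n^{2/3}$. If we want $n$ lists of nearly this length, then the sign rule has to fail very often. Our task is to make it fail only in ways that can be detected by a bounded amount of information.

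We let the coefficients of the symbols be polynomials in a second variable $z$, which should be thought of as a positive infinitesimal. A symbol $f(x,z)$ is then a long string of digits from a field $\FF_p$ of constant size. To evaluate $f$ at the point $u=\sum_\nu u_\nu z^\nu$, we can substitute $x\mapsto x+u_\nu z^\nu$ for $\nu=0,1,2,\dots$ in turn, and finally put $x=0$. If the monomial $x^rz^e$ is given weight $e+\nu r$, then the $\nu$th substitution acts separately on the homogeneous components of each weight $w$. The main idea is to \emph{use a different digit $\alpha(\nu,w)$ on each component}. In this way a point is replaced by a two-dimensional array $\alpha$, each column of which is the digit expansion of an ordinary point.

The sign of a polynomial near a root can be computed one digit at a time, as in the classical Newton--Puiseux method, and each step looks only at the component of lowest weight. Consequently, the sign rule survives for generalized points, provided that the first row in which two arrays differ is a non-decreasing function of the column. We construct a very large family of arrays in which every pair has this property outside a bounded number of exceptional columns (Lemma~\ref{lem:arrays}). The arrays are superpositions of lines with $D$ different slopes, and the exceptions occur only where two of the lowest lines cross. This is a discrete analogue of the fact that a sum of $D$ real exponentials has fewer than $D$ zeros. Increasing the constant $D$ gives any polynomial number of arrays.

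Finally, for any $s$ arrays, we colour each symbol by boundedly many digits associated with the exceptional columns. Two symbols of the same colour obey the sign rule (Lemmas~\ref{lem:signs} and~\ref{lem:split}), so a common subsequence uses each colour at most once. Signs make no sense in $\FF_p$, and we recover them by keeping only those symbols whose digits are small after the substitutions. This costs a small power of $n$.

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout the proof, we fix $s\ge2$ and write
\[
d=2s-2\qquad\text{and}\qquad h=2s-1.
\]

Let $f(x,z)$ be a polynomial over a field and let $\nu\ge0$ be an integer. The \emph{$\nu$-weight} of the monomial $x^rz^e$ is $e+\nu r$. We write $[f]_{\nu,w}$ for the sum of the terms of $f$ of $\nu$-weight $w$. If $f\ne0$, let $w_\nu(f)$ be the smallest $\nu$-weight of a term of $f$, and define the \emph{initial form}
\[
\ini_\nu(f)=[f]_{\nu,w_\nu(f)}(x,1).
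\]
Distinct monomials of equal $\nu$-weight have distinct degrees in $x$. Hence $\ini_\nu(f)$ is a non-zero polynomial in $x$, and each of its non-zero coefficients is a coefficient of $f$. Note also that $w_{\nu+1}(f)\ge w_\nu(f)$.

\begin{definition}
Two non-zero polynomials $f(x,z)$ and $g(x,z)$ \emph{split at level $\nu$ with shift $u$} if
\[
\ini_\mu(g)=\ini_\mu(f)\quad\text{for all }0\le\mu<\nu,\qquad\text{and}\qquad \ini_\nu(g)(x)=\ini_\nu(f)(x+u).
\]
\end{definition}

Exchanging $f$ and $g$ only changes the sign of the shift.

\subsubsection{A rule of signs for initial forms}

We first show that the sign rule from the outline needs only information about initial forms.

\begin{lemma}\label{lem:signs}
Let $M$ be a positive integer and let $F_1,\dots,F_s\in\RR[x,z]$ be non-zero polynomials divisible by $x$. Suppose that each $\ini_M(F_i)$ has positive leading coefficient, and that for all $i<j$, the polynomials $F_i$ and $F_j$ split at some level less than $M$ with a non-zero shift. Then $F_1$ has degree at least $2s-1$ in $x$.
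\end{lemma}

For a non-zero $g\in\RR[x]$ of degree $r$ whose leading coefficient has sign $\sigma$, let $\omega(g)$ be the alternating sequence of signs $\sigma,-\sigma,\sigma,\dots$ of length $r$. Let $\phi(g)$ be the number of plus signs in $\omega(g)$, so that
\begin{equation}\label{eq:phi}
\lfloor r/2\rfloor\le\phi(g)\le\lceil r/2\rceil.
\end{equation}
We write $\tau(g)$ for the non-zero term of $g$ of lowest degree. The proof of Lemma~\ref{lem:signs} uses two properties of $\phi$.

\begin{claim}\label{claim:roots}
If $g\in\RR[x]$ is non-zero, then $\sum_u\phi\bigl(\tau(g(x+u))\bigr)\le\phi(g)$, where $u$ runs over the distinct real roots of $g$.
\end{claim}

\begin{proof}
Let the roots be $u_1>u_2>\dots$, with multiplicities $r_1,r_2,\dots$, and let $\sigma$ be the sign of the leading coefficient of $g$. The term $\tau(g(x+u_i))$ has degree $r_i$. Its coefficient has the sign that $g$ takes just to the right of $u_i$, which is $\sigma(-1)^{r_1+\dots+r_{i-1}}$. Therefore the sequences $\omega(\tau(g(x+u_i)))$, written one after another, form an initial segment of $\omega(g)$.
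\end{proof}

\begin{claim}\label{claim:next}
If $F\in\RR[x,z]$ is non-zero and $\nu\ge0$, then $\phi(\ini_{\nu+1}(F))\le\phi\bigl(\tau(\ini_\nu(F))\bigr)$.
\end{claim}

\begin{proof}
Write $w=w_\nu(F)$ and $\tau(\ini_\nu(F))=cx^r$. The corresponding term of $F$ has $(\nu+1)$-weight $w+r$. Every other term of $F$ whose degree in $x$ is at least $r$ has larger $(\nu+1)$-weight, because either its degree in $x$ exceeds $r$ or its $\nu$-weight exceeds $w$. So either $\ini_{\nu+1}(F)$ has leading term $cx^r$, or it has degree at most $r-1$. In the first case the claim holds with equality. In the second case, \eqref{eq:phi} gives
\[
\phi(\ini_{\nu+1}(F))\le\lceil(r-1)/2\rceil=\lfloor r/2\rfloor\le\phi(cx^r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Every initial form of every $F_i$ is non-zero and divisible by $x$. In particular, it is not constant, so it differs from each of its translates by a non-zero real number. Thus the level at which $F_i$ and $F_j$ are assumed to split is the first level at which their initial forms differ.

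For $0\le\nu\le M$, call a non-empty set $J\subseteq\{1,\dots,s\}$ \emph{$\nu$-coherent} if $\ini_\mu(F_i)=\ini_\mu(F_j)$ for all $i,j\in J$ and $0\le\mu<\nu$. We show by downward induction on $\nu$ that
\begin{equation}\label{eq:coherent}
|J|\le\phi(\ini_\nu(F_i))\qquad\text{whenever $J$ is $\nu$-coherent and $i\in J$.}
\end{equation}
An $M$-coherent set has only one element. Since $\ini_M(F_i)$ has positive degree and positive leading coefficient, we have $\phi(\ini_M(F_i))\ge1$. So \eqref{eq:coherent} holds for $\nu=M$.

Now let $\nu<M$, let $J$ be $\nu$-coherent, fix $i\in J$ and put $g=\ini_\nu(F_i)$. For $j\in J\setminus\{i\}$, the polynomials $F_i$ and $F_j$ split at level $\nu$ or later. Hence for every $j\in J$ there is a real number $u_j$, possibly zero, with
\[
\ini_\nu(F_j)(x)=g(x+u_j).
\]
The left hand side vanishes at $x=0$, so $u_j$ is a root of $g$. For each root $u$, the set $J_u=\{j\in J:u_j=u\}$ is either empty or $(\nu+1)$-coherent. If $j\in J_u$, then the induction hypothesis and Claim~\ref{claim:next} give
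\[
|J_u|\le\phi(\ini_{\nu+1}(F_j))\le\phi\bigl(\tau(\ini_\nu(F_j))\bigr)=\phi\bigl(\tau(g(x+u))\bigr).
\]
Summing over $u$ and using Claim~\ref{claim:roots}, we obtain $|J|\le\phi(g)$, which proves \eqref{eq:coherent}.

The set $\{1,\dots,s\}$ is $0$-coherent, so $s\le\phi(\ini_0(F_1))$. By \eqref{eq:phi}, the degree of $\ini_0(F_1)$ is at least $2s-1$.
\end{proof}

\subsubsection{Many arrays with monotone first differences}

Let $D$, $Q$ and $m$ be positive integers with $Q\ge2d$, and put
\[
M=2m\qquad\text{and}\qquad L=Qm.
\]
In the end, $D$ and $Q$ will be constants and $m$ will be of order $\log n$. By an \emph{array} we mean a function
\[
\alpha:\{0,\dots,M-1\}\times\{0,\dots,L-1\}\to\{0,\dots,D\}.
\]

\begin{definition}\label{defn:compatible}
Two arrays $\alpha$ and $\beta$ are \emph{compatible} if there are a non-decreasing function $E:\{0,\dots,L-1\}\to\{0,\dots,M-1\}$ and a set $Z\subseteq\{0,\dots,L-1\}$ with $|Z|\le D^3Q$ such that
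\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $\alpha(\nu,w)=\beta(\nu,w)$ whenever $\nu<E(w)$, and
\item $\alpha(E(w),w)\ne\beta(E(w),w)$ whenever $w\notin Z$.
\end{enumerate}
\end{definition}

It is essential that the bound on $|Z|$ does not depend on $m$.

\begin{lemma}\label{lem:arrays}
There is an indexed family of $2^{Dm}$ pairwise compatible arrays.
\end{lemma}

\begin{proof}
Let $\Omega=\{0,\dots,D-1\}\times\{0,\dots,m-1\}$. For $(j,c)\in\Omega$ and $0\le w<L$, put
\[
\ell_{j,c}(w)=c+\left\lfloor\frac{jw}{DQ}\right\rfloor.
\]
Each $\ell_{j,c}$ is non-decreasing, and it takes values in $\{0,\dots,M-1\}$ because $jw/(DQ)<m$. For $S\subseteq\Omega$, define
\[
\alpha_S(\nu,w)=\bigl|\{(j,c)\in S:\ell_{j,c}(w)=\nu\}\bigr|.
\]
Each $j$ contributes at most one to this count, so $\alpha_S$ is an array.

Let $S\ne S'$. Let $J$ be the set of first coordinates of the elements of the symmetric difference $S\triangle S'$, and for $j\in J$ let $c_j$ be minimal with $(j,c_j)\in S\triangle S'$. Define
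\[
E(w)=\min_{j\in J}\ell_{j,c_j}(w),
\]
and let $Z$ be the set of those $w$ for which the minimum is attained more than once. The function $E$ is non-decreasing. If $\nu<E(w)$, then no $(j,c)\in S\triangle S'$ satisfies $\ell_{j,c}(w)=\nu$, so $\alpha_S(\nu,w)=\alpha_{S'}(\nu,w)$. If $w\notin Z$, then exactly one $(j,c)\in S\triangle S'$ satisfies $\ell_{j,c}(w)=E(w)$, so the two arrays differ by one at $(E(w),w)$.

It remains to bound $|Z|$. If $j\ne j'$ and $\ell_{j,c_j}(w)=\ell_{j',c_{j'}}(w)$, then
\[
\left|c_j-c_{j'}+\frac{(j-j')w}{DQ}\right|<1.
\]
This confines $w$ to an open interval of length at most $2DQ$, which contains at most $2DQ$ integers. Hence $|Z|\le\binom D2\cdot2DQ\le D^3Q$.
\end{proof}

\subsubsection{Substituting an array into a polynomial}

Let $p$ be a prime, and let $V\subseteq\FF_p[x,z]$ be the vector space spanned by the monomials
\begin{equation}\label{eq:monomials}
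x^rz^e\qquad\text{with}\qquad 0\le r\le d,\quad e\ge0,\quad e+Mr<L.
\end{equation}
The elements of $V$ will be our symbols. For $0\le\nu\le M$, each of these monomials has $\nu$-weight less than $L$.

Let $0\le\nu<M$ and $c\in\FF_p$. The substitution $x\mapsto x+cz^\nu$ sends $x^rz^e$ to
\begin{equation}\label{eq:expand}
x^rz^e+\sum_{j=1}^r\binom rjc^jx^{r-j}z^{e+j\nu}.
\end{equation}
For any $\mu$, the $\mu$-weight of $x^{r-j}z^{e+j\nu}$ equals that of $x^rz^e$ plus $j(\nu-\mu)$. Taking $\mu=M$ shows that the substitution maps $V$ to itself, and taking $\mu=\nu$ shows that it preserves $\nu$-weights. Given an array $\alpha$, we may therefore define a linear map $T^\alpha_\nu:V\to V$ by
\[
T^\alpha_\nu f=\sum_{w=0}^{L-1}[f]_{\nu,w}\bigl(x+\alpha(\nu,w)z^\nu,\,z\bigr).
\]
It is a bijection, since on each component it is undone by the opposite substitution. We write
\[
T^\alpha_{<\nu}=T^\alpha_{\nu-1}\circ\dots\circ T^\alpha_0\quad(0\le\nu\le M)\qquad\text{and}\qquad T^\alpha=T^\alpha_{<M},
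\]
where $T^\alpha_{<0}$ is the identity.

\begin{lemma}\label{lem:initial}
Let $\alpha$ be an array, let $f\in V$ be non-zero, and for $0\le\nu<M$ put $f_\nu=T^\alpha_{<\nu}f$ and $y_\nu=w_\nu(f_\nu)$. Then $y_0\le y_1\le\dots\le y_{M-1}$, and
\[
\ini_\nu(T^\alpha f)(x)=\ini_\nu(f_\nu)\bigl(x+\alpha(\nu,y_\nu)\bigr)\qquad\text{for all }0\le\nu<M.
\]
\end{lemma}

\begin{proof}
The map $T^\alpha_\nu$ acts invertibly on the component of each $\nu$-weight. Hence
\[
w_\nu(T^\alpha_\nu f_\nu)=y_\nu\qquad\text{and}\qquad\ini_\nu(T^\alpha_\nu f_\nu)(x)=\ini_\nu(f_\nu)\bigl(x+\alpha(\nu,y_\nu)\bigr).
\]
For $\nu<M-1$, the first identity gives $y_{\nu+1}=w_{\nu+1}(f_{\nu+1})\ge w_\nu(f_{\nu+1})=y_\nu$. By \eqref{eq:expand}, a map $T^\alpha_{\nu'}$ with $\nu'>\nu$ sends each monomial to itself plus terms of strictly larger $\nu$-weight. Such a map does not change $\ini_\nu$, so $\ini_\nu(T^\alpha f)=\ini_\nu(T^\alpha_\nu f_\nu)$.
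\end{proof}

The next lemma is the key step. On a subspace of bounded codimension, two compatible arrays act on initial forms just as two distinct ordinary points would.

\begin{lemma}\label{lem:split}
Let $\alpha$ and $\beta$ be compatible arrays. There is a subspace $W\subseteq V$ of codimension at most $hD^3Q$ with the following property. For every non-zero $f\in W$, there is an integer $u$ with $0<|u|\le D$ such that $T^\alpha f$ and $T^\beta f$ split at some level less than $M$ with shift $u$.
\end{lemma}

\begin{proof}
Let $E$ and $Z$ be as in Definition~\ref{defn:compatible}, and set
\[
W=\Bigl\{f\in V:\ \bigl[T^\alpha_{<E(w)}f\bigr]_{E(w),w}=0\ \text{ for all }w\in Z\Bigr\}.
\]
A component of given weight involves at most $d+1=h$ monomials, so $W$ is defined by at most $h|Z|\le hD^3Q$ linear equations.

Let $f\in W$ be non-zero, and define $f_\mu=T^\alpha_{<\mu}f$ and $y_\mu=w_\mu(f_\mu)$ for $0\le\mu<M$. Let $\nu$ be the smallest index with $\nu\ge E(y_\nu)$. It exists because $E$ is at most $M-1$. In fact,
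\begin{equation}\label{eq:hit}
\nu=E(y_\nu).
\end{equation}
This is clear if $\nu=0$. Otherwise, Lemma~\ref{lem:initial}, the monotonicity of $E$ and the minimality of $\nu$ give $E(y_\nu)\ge E(y_{\nu-1})>\nu-1$.

If $\mu<\nu$ and $w\ge y_\mu$, then $E(w)\ge E(y_\mu)>\mu$, and so $\alpha(\mu,w)=\beta(\mu,w)$. As $f_\mu$ has no terms of $\mu$-weight less than $y_\mu$, it follows that $T^\beta_\mu f_\mu=T^\alpha_\mu f_\mu$. By induction,
\[
T^\beta_{<\mu}f=f_\mu\qquad\text{for all }\mu\le\nu.
\]
Applying Lemma~\ref{lem:initial} to both arrays, we find that for all $\mu\le\nu$,
\[
\ini_\mu(T^\beta f)(x)=\ini_\mu(T^\alpha f)\bigl(x+\beta(\mu,y_\mu)-\alpha(\mu,y_\mu)\bigr).
\]
We have seen that $\beta(\mu,y_\mu)=\alpha(\mu,y_\mu)$ for $\mu<\nu$. So $T^\alpha f$ and $T^\beta f$ split at level $\nu$ with shift $u=\beta(\nu,y_\nu)-\alpha(\nu,y_\nu)$, and $|u|\le D$.

Finally, $[f_\nu]_{\nu,y_\nu}\ne0$ by the definition of $y_\nu$. In view of \eqref{eq:hit} and the definition of $W$, this forces $y_\nu\notin Z$. Hence $u\ne0$, by \eqref{eq:hit} and Definition~\ref{defn:compatible}(b).
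\end{proof}

\subsubsection{Constructing the orders}

Each of our linear orders is the preimage of one fixed ordered box under a map $T^\alpha$.

\begin{theorem}\label{thm:construction}
Let $D,Q,m,q$ be positive integers with $Q\ge2d$, and let $p\ge q(D+1)^h$ be a prime. Then there are $2^{Dm}$ linear orders over $p^{hQm}$ symbols, each of length $q^{d(Q-h)m}$, such that every common subsequence of $s$ of them has length at most $p^{\binom s2hD^3Q}$.
\end{theorem}

\begin{proof}
We use $V$ as the set of symbols. As $|V|\le p^{hL}=p^{hQm}$, it can be padded with unused symbols.

Let $B\subseteq\ZZ[x,z]$ be the set of all combinations, with coefficients in $\{0,\dots,q-1\}$, of those monomials in \eqref{eq:monomials} that have $r\ge1$. Since $L\ge dM$, the number of these monomials is
\[
\sum_{r=1}^d(L-rM)=d(Q-h)m,
\]
so $|B|=q^{d(Q-h)m}$. List the monomials by increasing $M$-weight, breaking ties by decreasing degree in $x$, and order $B$ lexicographically by the coefficients in this list. Thus, for distinct $P,P'\in B$,
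\begin{equation}\label{eq:order}
P<P'\quad\text{if and only if}\quad\ini_M(P'-P)\text{ has positive leading coefficient.}
\end{equation}
Reduction modulo $p$ embeds $B$ in $V$. For each array $\alpha$ in the family given by Lemma~\ref{lem:arrays}, let $A^\alpha$ be the sequence obtained by listing $B$ in increasing order, reducing modulo $p$ and applying $(T^\alpha)^{-1}$. This is a linear order of length $|B|$.

Take $s$ members $\alpha_1,\dots,\alpha_s$ of the family. For $i<j$, let $W_{ij}$ be the subspace that Lemma~\ref{lem:split} provides for $\alpha_i$ and $\alpha_j$, and let $W=\bigcap_{i<j}W_{ij}$. Then $W$ has at most $p^{\binom s2hD^3Q}$ cosets in $V$. It suffices to show that a common subsequence of $A^{\alpha_1},\dots,A^{\alpha_s}$ meets each coset at most once.

Suppose, to the contrary, that $a$ precedes $b$ in all $s$ orders and that $f=b-a$ belongs to $W$. Let $P_i<P_i'$ be the elements of $B$ that reduce to $T^{\alpha_i}a$ and $T^{\alpha_i}b$, and put
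\[
F_i=P_i'-P_i\in\ZZ[x,z].
\]
Then $F_i$ is non-zero and divisible by $x$, and $\ini_M(F_i)$ has positive leading coefficient by \eqref{eq:order}. The coefficients of $F_i$ have absolute value at most $q-1<p$, so $F_i$ involves the same monomials as its reduction $T^{\alpha_i}f$. Hence $\ini_\mu(F_i)$ reduces to $\ini_\mu(T^{\alpha_i}f)$ for every $\mu$.

Fix $i<j$. As $f$ is a non-zero element of $W_{ij}$, there are $\nu<M$ and an integer $u$ with $0<|u|\le D$ such that all coefficients of the integer polynomials
\begin{equation}\label{eq:lift}
\ini_\mu(F_j)-\ini_\mu(F_i)\quad(0\le\mu<\nu)\qquad\text{and}\qquad\ini_\nu(F_j)(x)-\ini_\nu(F_i)(x+u)
\end{equation}
are divisible by $p$. The absolute values of these coefficients are at most
\[
(q-1)\Bigl(1+\sum_{r=0}^d(D+1)^r\Bigr)\le(q-1)(D+1)^h<p.
\]
So the polynomials in \eqref{eq:lift} are zero. In other words, $F_i$ and $F_j$ split at level $\nu$ with shift $u$ as real polynomials.

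Now Lemma~\ref{lem:signs} shows that $F_1$ has degree at least $2s-1$ in $x$. This is impossible, since $d=2s-2$.
\end{proof}

\subsubsection{Choosing the parameters}

The prime $p$ needs to be only polynomial in $D$, whereas the number of orders is exponential in $Dm$. This leaves room to satisfy all requirements at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\lceil3/\eps\rceil$ and $Q=h\gamma$, so that $Q\ge2d$. Let $D$ be the smallest positive integer with
\[
D\ge2Rh^2\gamma^2\log_2\bigl(2(D+1)^h\bigr).
\]
Put $H=2(D+1)^h$ and $q=H^{\gamma-1}$. By Bertrand's postulate, there is a prime $p$ with $H^\gamma/2\le p\le H^\gamma$. These choices give
\[
p\ge q(D+1)^h,\qquad q\ge p^{1-1/\gamma}\qquad\text{and}\qquad 2^D\ge p^{2RhQ}.
\]
Set $k=p^{\binom s2hD^3Q}+1$. For fixed $s$ and $R$ we have $D=O(\gamma^2\log\gamma)$ and $\log p=O(\gamma\log\gamma)$, so $\log k=O(\gamma^8\log^4\gamma)=O(\eps^{-9})$.

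Given $n\ge p^{hQ\gamma}$, let $m$ be the largest integer with $p^{hQm}\le n$. Then $m\ge\gamma$ and $n<p^{hQ(m+1)}$, so
\[
n^{1-1/\gamma}\le p^{hQm}\le n\le p^{2hQm}.
\]
Theorem~\ref{thm:construction} gives $2^{Dm}\ge p^{2RhQm}\ge n^R$ linear orders over $n$ symbols, no $s$ of which have a common subsequence of length $k$. Since $Q-h=(1-1/\gamma)Q$, each of them has length
\[
q^{d(Q-h)m}\ge\bigl(p^{hQm}\bigr)^{(d/h)(1-1/\gamma)^2}\ge n^{(d/h)(1-1/\gamma)^3}\ge n^{d/h-3/\gamma}\ge n^{1-1/(2s-1)-\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

The upper bounds in this paper use the following standard consequence of the Erd\H{o}s--Szekeres theorem~\cite{ES}.

\begin{lemma}\label{lem:ES}
If $2s-1$ linear orders have at least $k^{4^{s-1}}$ symbols in common, then some $s$ of them have a common subsequence of length $k$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Szekeres theorem, any $b^2$ symbols common to two linear orders include $b$ symbols on which the two orders are identical or opposite. We apply this $2s-2$ times, comparing the first order with each of the others. This leaves $k$ symbols on which every order is identical or opposite to the first. One of these two possibilities occurs for at least $s$ of the $2s-1$ orders.
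\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $h=2s-1$ and $K=k^{4^{s-1}}$, and let $d_a$ be the number of orders containing the symbol $a$. Lemma~\ref{lem:ES} gives $\sum_a\binom{d_a}h\le K\binom Nh$, and therefore $\sum_a\max(d_a-h,0)^h\le KN^h$. By H\"older's inequality,
\[
\sum_i|A^i|=\sum_ad_a\le hn+K^{1/h}Nn^{1-1/h}.\qedhere
\]
\end{proof}

\section{Edge-ordered graphs}\label{sec:edge}

\subsection{The lower bound}

We order the edges of the incidence graph lexicographically, as is done for matrices in~\cite[Section~3]{JJMT}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}(b)]
We may assume that $\eps<1$. Let $t_0\ge2$ be a value of $k$ given by Theorem~\ref{thm:main} for $R=1$ and $\eps/2$. For large $n$, put $n'=\lfloor n/2\rfloor$ and take the resulting linear orders $A^1,\dots,A^{n'}$ over $n'$ symbols. Let $G$ be the bipartite graph joining each order to the symbols that it contains. Order the edges $A^ia$ first by $i$, and then by the position of $a$ in $A^i$. The graph $G$ has at most $n$ vertices, and for large $n$ it has at least $n^{2-1/(2s-1)-\eps}$ edges.

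Suppose that $G$ contains a copy of $K^{\can}_{s,t}$ with $t\ge t_0$. In this copy we have $u_1v_1<u_1v_2<u_2v_1$, so the edges at $v_1$ do not form an interval in the edge order of $G$. Hence $v_1$ is a symbol. It follows that all the $u_i$ are orders and all the $v_j$ are symbols. But then $v_1,\dots,v_t$ is a common subsequence of $s$ orders, a contradiction.
\end{proof}

\subsection{The upper bound}

In a general edge-ordered graph, the edges at different vertices may be interleaved, so Proposition~\ref{prop:upper} does not apply directly. We deal with this by a density increment argument over intervals of the edge order, in the spirit of Kucheriya and Tardos~\cite{KT}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}(a)]
Put $h=2s-1$, $\rho=2-1/h$ and $K=t^{4^{s-1}}$. Fix an integer $r\ge h$ with $h(2/r)^{1-1/\rho}\le1/2$. Let $G$ be an edge-ordered graph with $n$ vertices and $e=cn^\rho$ edges, where $c\ge2r^2K^{1/h}$. We show that $G$ contains $K^{\can}_{s,t}$. Passing to a subgraph that maximizes $c$, we may assume that every vertex set $U$ spans at most $c|U|^\rho$ edges.

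As $e\ge r$, we can divide the edge set into consecutive intervals $E_1<\dots<E_r$, each with at most $2e/r$ edges. Let $d_l(v)$ be the number of edges of $E_l$ at the vertex $v$. For each $v$, choose a set $I(v)$ of $h-1$ indices $l$ for which $d_l(v)$ is largest, and put $\delta(v)=\max_{l\notin I(v)}d_l(v)$. Thus at least $h$ indices $l$ satisfy $d_l(v)\ge\delta(v)$.

Let $U_l=\{v:l\in I(v)\}$, and let $e_l$ be the number of edges of $E_l$ with both ends in $U_l$. We have $e_l\le c|U_l|^\rho$ and $e_l\le2e/r$, so
\[
e_l\le\bigl(c|U_l|^\rho\bigr)^{1/\rho}(2e/r)^{1-1/\rho}=e\,\frac{|U_l|}n\,(2/r)^{1-1/\rho}.
\]
Since $\sum_l|U_l|=(h-1)n$, the choice of $r$ gives $\sum_le_l\le e/2$. Each remaining edge lies in some $E_l$ and has an end $v$ with $l\notin I(v)$. Therefore $r\sum_v\delta(v)\ge e/2$.

Now count the tuples $(v,l_1,\dots,l_h,u_1,\dots,u_h)$ with $l_1<\dots<l_h$ and $u_iv\in E_{l_i}$ for all $i$. By convexity, their number is at least
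\[
\sum_v\delta(v)^h\ge n\left(\frac e{2rn}\right)^h=\left(\frac c{2r}\right)^hn^h\ge Kr^hn^h.
\]
So some choice of $l_1,\dots,l_h,u_1,\dots,u_h$ occurs with at least $K$ vertices $v$. The vertices $u_i$ are distinct, because the intervals $E_{l_i}$ are disjoint. Each $u_i$ orders these vertices $v$ according to the edges $u_iv$. By Lemma~\ref{lem:ES}, some $s$ of these $h$ orders have a common subsequence $v_1,\dots,v_t$. Since $E_{l_1}<\dots<E_{l_h}$, the corresponding $s$ vertices $u_i$ together with $v_1,\dots,v_t$ give a copy of $K^{\can}_{s,t}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Fixed values of $k$}

Our results determine the exponent in Question~\ref{qn:main} in the limit $k\to\infty$, but not for any particular $k\ge4$. The values of $k$ for which our construction beats $n^{3/2}$ are very large, and we have not tried to optimize them. Two questions remain, one at each end of the range.

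\begin{question}
Let $A^1,\dots,A^n$ be linear orders over $n$ symbols, no two of which have a common subsequence of length $k$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If $k=4$, must we have $\sum_i|A^i|=O(n^{3/2})$?
\item Is there, for every $k$, a constant $c_k>0$ such that $\sum_i|A^i|=O_k(n^{5/3-c_k})$?
\end{enumerate}
\end{question}

By the bound on $k$ in Theorem~\ref{thm:main}, any such constants satisfy $c_k=O((\log k)^{-1/9})$.

\subsection{The other ordering of a complete bipartite graph}

For $2\le s<t$, the graph $K_{s,t}$ has exactly two edge orders of order chromatic number two up to isomorphism, namely $K^{\can}_{s,t}$ and $K^{\can}_{t,s}$. Theorem~\ref{thm:edge} gives the limiting exponent of the first as $t\to\infty$. We do not know that of the second, even for $s=2$.

\begin{question}
Is $\ex_<(n,K^{\can}_{t,2})=n^{3/2+o(1)}$ for every fixed $t\ge2$?
\end{question}

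\end{document}
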